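\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathsf{X}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\LX}{\mathsf{L}_{\X}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Cd}{\widetilde{\mathsf{C}}}
\newcommand{\GC}{\mathsf{G_C}}
\newcommand{\DC}{\mathsf{D_C}}

\title{Nested Sequents: Cut-Elimination by Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Br\"unnler's syntactic cut-elimination theorem
for the nested sequent systems of the modal cube. It uses the original
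rules, treats all fifteen logics at once, and keeps no account of proof
depth or cut rank. One lemma about maps between sequents replaces the
separate proofs for weakening, contraction, inversion and the structural
rules for $\ax t,\ax b,\ax 4,\ax 5$.

In an independent argument we replace the ordinal analysis of the two
infinitary systems for common knowledge by the pigeonhole principle. This
lowers the bound on the depth of cut-free proofs from $\varphi_2 0$ to
$\omega^2$, which is optimal.
\end{abstract}

\section{Introduction}

\textbf{The problem.} Br\"unnler \cite{Bru10} gives a nested sequent
system for each set $\X$ of the modal axioms
$\ax d,\ax t,\ax b,\ax 4,\ax 5$. His central theorem says that cuts can
be eliminated syntactically whenever $\X$ is \emph{45-closed}, which
covers every logic of the modal cube. The rules are simple, but the proof
is long. It establishes admissibility and invertibility lemmas which
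preserve depth and cut rank, permutes five structural rules over the rules
for $\Diamond$, and then reduces two kinds of cut simultaneously.

\textbf{Earlier simplifications.} The simplest syntactic arguments we know
are those of Lyon \cite{Lyon25} and of Lyon and Orlandelli \cite{LO26},
who merge the modal structural rules into one \emph{shift rule}. They work
in different systems, with propagation rules controlled by formal grammars
as in \cite{GPT11}, and they retain the usual series of height-preserving
admissibility and invertibility lemmas.

\textbf{Transfer.} Our proof rests on two observations. First, let $x\R y$
mean that the rules can send $A$ to the node $y$ of a sequent when
$\Diamond A$ stands at the node $x$. For 45-closed $\X$ this relation
already satisfies the frame conditions, apart from seriality. So there is
no closure to compute and no grammar to analyse. Second, provability
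transfers along any map which sends edges to $R$-pairs and formulas to
formulas which are present, possibly in decomposed form. Given this, a cut
is reduced by one pass through the proof of one of its premises.

\textbf{The plan.} Section~\ref{s:cube} proves the main theorem,
Theorem~\ref{t:ce}. Its whole proof consists of Lemmas~\ref{l:frame},
\ref{l:transfer}, \ref{l:leaf} and~\ref{l:red}, and completeness comes as
a by-product. In \cite[Section~2.2]{Bru10} cut-elimination is also
announced, as the main result there, for systems with only structural
modal rules. That statement is false, as Marin and Stra{\ss}burger found
\cite{MS14}. We check their counterexample and derive the corrected
theorem. Section~\ref{s:ck} proves the cut-elimination and upper bound
theorems of \cite[Chapter~3]{Bru10} on common knowledge, with the optimal
bound. No result of \cite{Bru10} is assumed. We do not revisit its
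proof-search procedure or its deep inference systems.

\section{Systems for the Modal Cube}\label{s:cube}

We first recall the systems and prove the transfer lemma. Completeness and
cut-elimination then follow independently of each other.

\subsection{The Sequent Systems}

\textbf{Formulas and sequents.} Formulas are built from atoms $p,\bar p$
by $\vee,\wedge,\Diamond,\Box$. The negation $\bar A$ is given by De
Morgan duality. A \emph{sequent} is a finite rooted tree with a finite
multiset of formulas at each node. In bracket notation,
$A_1,\dots,A_m,[\Delta_1],\dots,[\Delta_n]$ has the $A_j$ at its root and
the $\Delta_j$ as immediate subtrees. We write $x:A$ for the formula $A$
at the node $x$, and $\Gamma,x:A$ for the result of adding it to $\Gamma$.

\textbf{Rules.} A sequent is an \emph{axiom} if it contains $x:p$ and
$x:\bar p$ for some $x$ and $p$. The table describes the rules upwards,
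from conclusion to premise. Nodes keep their names.
\begin{center}
\begin{tabular}{lll}
rule & principal formula & how to obtain a premise\\\hline
$\wedge$ & $x:A\wedge B$ & replace it by $x:A$, or by $x:B$ (two premises)\\
$\vee$ & $x:A\vee B$ & replace it by $x:A$ and $x:B$\\
$\Box$ & $x:\Box A$ & replace it by a new child of $x$ containing $A$\\
$\ax k$ & $x:\Diamond A$ & add $A$ to a child of $x$\\
$\ax d$ & $x:\Diamond A$ & add a new child of $x$ containing $A$\\
$\ax t$ & $x:\Diamond A$ & add $A$ to $x$\\
$\ax b$ & $x:\Diamond A$ & add $A$ to the parent of $x$\\
$\ax 4$ & $x:\Diamond A$ & add $\Diamond A$ to a child of $x$\\
$\ax 5$ & $x:\Diamond A$, $x$ not the root & add $\Diamond A$ to any node
\end{tabular}
\end{center}
For $\X\subseteq\{\ax d,\ax t,\ax b,\ax 4,\ax 5\}$ the system $\N_\X$
consists of $\wedge,\vee,\Box,\ax k$ and the rules in $\X$. It is exactly
the system $\ax K+\Diamond\X_{\ax c}$ of \cite{Bru10}. We write
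$\vdash\Gamma$ for provability in it. The rule $\cut$ infers $\Gamma$ from
$\Gamma,x:A$ and $\Gamma,x:\bar A$.

\textbf{45-closed sets.} The names $\ax d,\ax t,\ax b,\ax 4,\ax 5$ also
stand for the frame conditions serial, reflexive, symmetric, transitive
and euclidean. The set $\X$ is \emph{45-closed} if it contains each of
$\ax 4,\ax 5$ that holds in all $\X$-frames. We fix such an $\X$, and use
only these familiar consequences:
\[
\ax t,\ax 5\in\X\Rightarrow\ax 4\in\X,\qquad
\ax b,\ax 5\in\X\Rightarrow\ax 4\in\X,\qquad
\ax b,\ax 4\in\X\Rightarrow\ax 5\in\X. \tag{$*$}
\]

\begin{definition}[relations on a tree]
On a rooted tree, finite or not, let $\leadsto$ be the least reflexive and
transitive relation such that $x\leadsto y$ if $\ax 4\in\X$ and $y$ is a
child of $x$, or if $\ax 5\in\X$ and $x$ is not the root. Let $x\rhd y$ if
$y$ is a child of $x$, or $\ax t\in\X$ and $y=x$, or $\ax b\in\X$ and $y$
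is the parent of $x$. Let $x\R y$ if $x\leadsto u\rhd y$ for some $u$.
\end{definition}

This definition just records what the rules do. If $x:\Diamond A$ occurs
in a sequent, then by applying rules upwards we can make $y:\Diamond A$
occur whenever $x\leadsto y$, and $y:A$ whenever $x\R y$. We call this
\emph{propagation}.

\begin{lemma}[The rules define a frame]\label{l:frame}
Let $x\R y$.\\
(i) If $\ax 4\in\X$ then $x\leadsto y$.\\
(ii) If $\ax 5\in\X$ then $y\leadsto z$ for every node $z$.\\
Moreover, $R$ satisfies all the frame conditions in $\X\setminus\{\ax d\}$.
\end{lemma}

\begin{proof}
Let $x\leadsto u\rhd y$. For (i), $u\leadsto y$ is clear unless $y$ is the
parent of $u$. In that case $\ax b\in\X$, so $\ax 5\in\X$, and $u$ is not
the root. Claim (ii) is clear unless $y$ is the root. In that case $\X$
contains $\ax t$ or $\ax b$, so it contains $\ax 4$, and the root reaches
every node.

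For $\ax t$ we have $x\rhd x$. Since $v\leadsto w\R z$ implies $v\R z$,
condition $\ax 4$ follows from (i) and condition $\ax 5$ from (ii). If
$\ax b\in\X$ then $\X$ contains neither or both of $\ax 4,\ax 5$. In the
first case $R$ is $\rhd$, which is symmetric. In the second, let $x\R y$
with $x\neq y$. Then $x$ has a neighbour $v$ in the tree, and
$y\leadsto v\rhd x$ by (ii).
\end{proof}

\begin{definition}[support, extension]
A sequent \emph{supports} each $x:A$ which occurs in it and, inductively,
\begin{itemize}
\item $x:A\vee B$ if it supports both $x:A$ and $x:B$,
\item $x:A\wedge B$ if it supports one of $x:A$ and $x:B$,
\item $x:\Box A$ if it supports $y:A$ for some $y$ with $x\R y$.
\end{itemize}
In these three cases we say that the formula is supported \emph{by its
parts}. A sequent $\Delta'$ \emph{extends} $\Delta$ if its tree arises
from that of $\Delta$ by adding zero or more leaves in succession, and it
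supports every $x:A$ which occurs in $\Delta$.
\end{definition}

Atoms and $\Diamond$-formulas are supported only where they occur. Adding
leaves preserves $\leadsto$ and $\rhd$, so an extension of $\Delta$
supports everything that $\Delta$ supports. In particular, extension is
transitive. By inspection, each premise of a rule extends its conclusion.

\begin{lemma}[Transfer]\label{l:transfer}
Let $f$ map the nodes of $\Gamma$ to nodes of $\Delta$. Suppose that
$f(x)\R f(y)$ whenever $y$ is a child of $x$, and that $\Delta$ supports
$f(x):A$ whenever $x:A$ occurs in $\Gamma$. Then $\vdash\Gamma$ implies
$\vdash\Delta$. In particular, every extension of a provable sequent is
provable.
\end{lemma}

\begin{proof}
We use induction on the proof of $\Gamma$, for all $f$ and $\Delta$. The
hypotheses survive when $\Delta$ is extended. So we are free to apply
rules upwards to $\Delta$ and to go on with each resulting premise in
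place of $\Delta$. If $\Gamma$ is an axiom then so is $\Delta$.

Let the last rule be $\wedge$, $\vee$ or $\Box$, with principal formula
$x:A$. We may assume that $\Delta$ supports $f(x):A$ by its parts:
otherwise $f(x):A$ occurs in $\Delta$, and we apply the same rule to it.
Now the induction hypothesis applies to a premise of the last rule. In the
case of $\Box$, we send the new node to the witness $y$ from the
definition of support.

Otherwise the principal formula is some $x:\Diamond A$, and
$f(x):\Diamond A$ occurs in $\Delta$.
\begin{itemize}
\item For $\ax d$, apply $\ax d$ to $\Delta$ and send the new node to the
new node.
\item If $\ax k$, $\ax t$ or $\ax b$ adds $y:A$, then $f(x)\R f(y)$, by
hypothesis, reflexivity or symmetry, respectively. Propagation yields
$f(y):A$.
\item If $\ax 4$ or $\ax 5$ adds $y:\Diamond A$, then $f(x)\leadsto f(y)$.
For $\ax 4$ this is Lemma~\ref{l:frame}(i). For $\ax 5$ it is
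Lemma~\ref{l:frame}(ii), applied to $f(w)\R f(x)$ where $w$ is the parent
of $x$. Propagation yields $f(y):\Diamond A$.
\end{itemize}
In each case the induction hypothesis then applies to the premise.
\end{proof}

\begin{lemma}[Empty leaves]\label{l:leaf}
Let $\ax d\in\X$, and let $\Gamma'$ be $\Gamma$ with a new empty child $y$
of some node $x$. Then $\vdash\Gamma'$ implies $\vdash\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the proof of $\Gamma'$. If $\Gamma'$ is an axiom then
so is $\Gamma$. If the last rule puts no formula into $y$, then $y$ is an
empty leaf of each premise. Remove it by the induction hypothesis and
apply the rule again. Otherwise the rule is $\ax k$, $\ax 4$ or $\ax 5$,
so $\Gamma$ contains some $z:\Diamond A$ with $z\leadsto x$. Starting from
$\Gamma$, propagate $\Diamond A$ to $x$ and apply $\ax d$. The result
extends $\Gamma'$, so it is provable by transfer.
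\end{proof}

\subsection{Soundness and Completeness}

A \emph{countermodel} of a sequent is a Kripke model together with a map
from nodes to states which respects edges and makes each formula false at
the image of its node. A sequent is \emph{$\X$-valid} if it has no
countermodel on an $\X$-frame. This amounts to the validity of its
\emph{corresponding formula}, in which commas are read as $\vee$ and
brackets as $\Box$.

\begin{theorem}[Soundness and completeness]\label{t:compl}
Let $\X$ be 45-closed. Then $\N_\X\vdash\Gamma$ if and only if $\Gamma$ is
$\X$-valid.
\end{theorem}

\begin{proof}
Axioms have no countermodel, and on an $\X$-frame a countermodel of the
conclusion of a rule gives one of some premise. Only $\ax 5$ needs a
comment. In a euclidean frame $s\to t\to u$ implies $u\to t$, and any two
successors of a state see each other. Hence the images of all non-root
nodes have the same successors, and these include the successors of the
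image of the root.

Conversely, let $\Gamma_0=\Gamma$ be unprovable. Obtain an unprovable
extension $\Gamma_{n+1}$ of $\Gamma_n$ as follows. Apply the rules
$\wedge,\vee,\Box$ to all such formula occurrences of $\Gamma_n$, each
time keeping an unprovable premise. Add $y:A$ by propagation whenever
$x:\Diamond A$ and $x\R y$ in $\Gamma_n$. If $\ax d\in\X$, give each node
a new child, using Lemma~\ref{l:leaf}.

By Lemma~\ref{l:frame} and the last step, the union of these trees with
its relation $R$ is an $\X$-frame. Make $p$ true at $x$ if and only if
$x:\bar p$ occurs at some stage. Then every $x:A$ supported at some stage
is false, by induction on $A$. Indeed, atoms persist and no stage is an
axiom. A conjunction, disjunction or box is eventually supported by its
parts. Finally, $x:\Diamond B$ persists, and if $x\R y$ in the union then
this holds from some stage on, so $y:B$ is added. Thus $\Gamma$ has a
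countermodel.
\end{proof}

\subsection{Syntactic Cut-Elimination}

Nothing in this subsection depends on the semantics.

\begin{lemma}[Reduction Lemma]\label{l:red}
If $\vdash\Gamma,x:A$ and $\vdash\Gamma,x:\bar A$ then $\vdash\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the length of $A$. By symmetry, $A$ has one of the
forms $B\wedge C$, $p$ or $\Diamond B$. If $A=B\wedge C$, then transfer
gives proofs of
\[
\Gamma,x:B\qquad\quad \Gamma,x:\bar B,x:C\qquad\quad
\Gamma,x:\bar B,x:\bar C ,
\]
and we apply the induction hypothesis to $C$ and then to $B$.

In the other two cases we erase $A$ from the proof of $\Gamma,x:A$. The
lemma is the case $\Delta=\Gamma$ of the following claim.

\textbf{Claim.} Let $\Delta$ extend $\Gamma$. Let $\Delta^+$ be $\Delta$
with some additional \emph{marked} occurrences $z:A$, where $z=x$ if
$A=p$, and $x\leadsto z$ if $A=\Diamond B$. Then $\vdash\Delta^+$ implies
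$\vdash\Delta$.

We prove it by an inner induction on the proof of $\Delta^+$.
\begin{enumerate}
\item No marked occurrence is principal. If the proof is an axiom then
$\Delta$ is an axiom. Otherwise erase the marked occurrences from the
premises by the inner hypothesis, and apply the same rule.
\item The proof is an axiom on a marked $x:p$. Then $x:\bar p$ occurs in
$\Delta$. So $\Delta$ extends $\Gamma,x:\bar A$ and is provable by
transfer.
\item The last rule is $\ax 4$ or $\ax 5$ on a marked occurrence. Mark the
new copy too, and use the inner hypothesis.
\item The last rule is $\ax k$, $\ax t$, $\ax b$ or $\ax d$ on a marked
$z:\Diamond B$, and it adds $y:B$. Let $\Delta'$ be $\Delta$, with $y$
added as an empty leaf in the case of $\ax d$. The inner hypothesis gives
$\vdash\Delta',y:B$. Since $x\leadsto z\rhd y$, the sequent
$\Delta',y:\bar B$ supports $x:\Box\bar B$. So it extends
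$\Gamma,x:\bar A$ and is provable by transfer. The outer hypothesis for
$B$ gives $\vdash\Delta'$. In the case of $\ax d$, we remove $y$ by
Lemma~\ref{l:leaf}.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Cut-Elimination]\label{t:ce}
Let $\X\subseteq\{\ax d,\ax t,\ax b,\ax 4,\ax 5\}$ be 45-closed. Every
proof of $\Gamma$ in $\N_\X+\cut$ can be transformed into a proof of
$\Gamma$ in $\N_\X$.
\end{theorem}

\begin{proof}
Remove topmost cuts one at a time by Lemma~\ref{l:red}. The proofs of
Lemmas~\ref{l:transfer}, \ref{l:leaf} and~\ref{l:red} are recursions on
formulas and on the given proofs, so this is a terminating syntactic
procedure.
\end{proof}

\subsection{Structural Modal Rules}

Here $\Gamma\{\ \}$ denotes a sequent with a hole at some node. The
structural rules of \cite{Bru10} are
\[
\ctr\,\frac{\Gamma\{\Delta,\Delta\}}{\Gamma\{\Delta\}}\qquad
[\ax d]\,\frac{\Gamma\{[\emptyset]\}}{\Gamma\{\emptyset\}}\qquad
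[\ax t]\,\frac{\Gamma\{[\Delta]\}}{\Gamma\{\Delta\}}\qquad
[\ax b]\,\frac{\Gamma\{[\Delta,[\Sigma]]\}}{\Gamma\{[\Delta],\Sigma\}}
\]
\[
[\ax 4]\,\frac{\Gamma\{[\Delta],[\Sigma]\}}{\Gamma\{[[\Delta],\Sigma]\}}
\qquad
[\ax 5]\,\frac{\Gamma\{[\Delta]\}\{\emptyset\}}
{\Gamma\{\emptyset\}\{[\Delta]\}}\quad\text{(first hole not at the root).}
\]
Let $[\X]$ be the set of rules $[\rho]$ with $\rho\in\X$.

\begin{corollary}[Admissibility of the structural rules]\label{c:str}
For 45-closed $\X$, the rule $\ctr$ and the rules in $[\X]$ are admissible
for $\N_\X$.
\end{corollary}

\begin{proof}
For $[\ax d]$ this is Lemma~\ref{l:leaf}. For the others, use transfer
along the evident map from premise to conclusion. At most one edge is not
sent to an edge. It is sent to an $R$-pair by reflexivity for $[\ax t]$,
symmetry for $[\ax b]$, transitivity for $[\ax 4]$, and the definition of
$\leadsto$ for $[\ax 5]$.
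\end{proof}

Let $\ax{K_c}$ consist of $\wedge,\vee,\Box,\ctr$ and the variant of
$\ax k$ which deletes its principal formula. Cut-elimination for
$\ax{K_c}+[\X]$ is claimed for all $\X$ in \cite{BS09,Bru10}. The
following counterexample is due to Marin and Stra{\ss}burger \cite{MS14}.

\begin{fact}[Structural rules alone do not suffice]
The sequent $\Gamma=\Diamond\Box q,[\Diamond\bar p,\Diamond\Diamond p]$ is
provable in $\ax{K_c}+[\ax 4]+\cut$, but not in $\ax{K_c}+[\ax 4]$.
\end{fact}

\begin{proof}
Cut on $\Diamond\Diamond\Box q$ at the root. Going upwards and omitting
unused parts, the two premises are proved by
\begin{align*}
\Diamond\Box q,\Box\Box\Diamond\bar q
&\;\Leftarrow\;\Diamond\Box q,[[\Diamond\bar q]]
\;\Leftarrow\;\Diamond\Box q,[\Diamond\bar q]
\;\Leftarrow\;[\Box q,\Diamond\bar q]
\;\Leftarrow\;[[q,\bar q]],\\
\Gamma,\Diamond\Diamond\Box q
&\;\Leftarrow\;[\Diamond\bar p,[\Box q,\Diamond p]]
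\;\Leftarrow\;[\Diamond\bar p,[[p]]]
\;\Leftarrow\;[\Diamond\bar p,[p]]
\;\Leftarrow\;[[p,\bar p]].
\end{align*}
In a cut-free derivation of $\Gamma$, give the initial child of the root
the number~1, and a node created by $\Box$ the number of its parent plus
one. Copied and moved nodes keep their numbers. Going upwards, each rule
preserves the conjunction of the following properties. The root contains
no formula but $\Diamond\Box q$, the formula $\Box q$ occurs only at
depth~1, and no node is deeper than~2. A node at depth~2 has the number of
its parent plus one. The formulas $\Diamond\bar p,\Diamond\Diamond p$
occur only at number~1, the formulas $\bar p,\Diamond p$ only at number~2,
and $p$ only at number~3. Since $\bar q$ never occurs, no axiom is
reached.
\end{proof}

The repair in \cite{MS14} is to keep both kinds of modal rules. Up to
built-in contraction, the resulting system is $\LX=\N_\X+[\X]+\ctr$.

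\begin{theorem}[Modular cut-elimination]
For every $\X\subseteq\{\ax d,\ax t,\ax b,\ax 4,\ax 5\}$, if $\Gamma$ is
provable in $\LX+\cut$ or is $\X$-valid, then it is provable in $\LX$.
\end{theorem}

\begin{proof}
Let $\X^+$ be the closure of $\X$ under $(*)$. Our results used only
$(*)$, so Theorems~\ref{t:compl} and~\ref{t:ce} and Corollary~\ref{c:str}
give $\N_{\X^+}\vdash\Gamma$. It remains to show that a rule in
$\X^+\setminus\X$ is admissible for $\LX$. Take an instance with
conclusion $\Lambda$ and premise $\Lambda'$, which copies $\Diamond A$
from $x$ to $y$. If $x=y$ it is a contraction, so let $x\neq y$. By
immediate inductions, provability in $\LX$ is preserved by adding formulas
to nodes and by boxing the whole sequent.

If $\ax t,\ax 5\in\X$, we derive $\Lambda$ from $[\Lambda']$ by $\ax 5$
and $[\ax t]$. Otherwise $\X$ contains $\ax b$ and one of $\ax 4,\ax 5$.
Upwards, $[\ax b]$ turns $\Sigma,[\Delta]$ into $[\Delta,[\Sigma]]$: it
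moves the root across an edge and boxes the result. Repeating this inside
the boxes, move the root of $\Lambda$ to $x$ in at least one step. Copy
$\Diamond A$ to $y$ by $\ax 4$ or $\ax 5$, and move the root back. We
reach $\Lambda'$ inside some boxes, possibly with extra copies of
$\Diamond A$, and this sequent is provable.
\end{proof}

\subsection{Discussion}

\textbf{Where the saving comes from.} The usual proofs apply an induction
hypothesis to proofs which have already been inverted or weakened. That is
why they must control depth. Each induction on proofs leading to
Theorem~\ref{t:ce} descends to an immediate subproof, so transfer is
allowed to lengthen proofs. This lets us use propagation inside the
original local systems. Support does the rest: it makes every premise an
extension of its conclusion, so inversion and contraction need no argument
of their own.

\textbf{Relation to earlier proofs.} Sending an edge to an $R$-pair is the
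idea behind the shift rule \cite{Lyon25,LO26}, and maps on nodes go back
to the substitution of labels \cite{Neg05}. The propositional clauses of
support come from clausal tableaux \cite{KS10}. Our marked occurrences
play the role of Br\"unnler's $\ax Y$-cut, and traversing only one premise
of a cut follows Tait \cite{Tait68}. What we add is the direct
verification in Lemma~\ref{l:frame} and the combination of maps with
support in Lemma~\ref{l:transfer}. The results of \cite{Lyon25,LO26} cover
many logics outside the cube, about which we make no claim.

\section{Systems for Common Knowledge}\label{s:ck}

In \cite[Chapter~3]{Bru10}, which is based on work with Studer
\cite{BSt09}, the bound $\varphi_2 0$ is obtained from the completeness of
a Hilbert system, predicative cut-elimination and three embeddings. We
count applications of the infinitary rule instead.

\subsection{The Shallow and the Nested System}

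\textbf{Formulas.} There are now modalities $\Box_i,\Diamond_i$ for
$1\le i\le h$, interpreted by arbitrary relations, and a modality $\C$
with dual $\Cd$. The formula $\C A$ holds at a state if $A$ holds at all
states reachable from it in one or more steps. We abbreviate
$\Box_1A\wedge\dots\wedge\Box_hA$ by $\Box A$, and dually for
$\Diamond A$.

\textbf{The shallow system.} The system $\GC$ of Alberucci and J\"ager
\cite{AJ05} works on finite multisets of formulas. It has the axiom
$\Gamma,p,\bar p$, the rules $\wedge$ and $\vee$, and
\[
\Box_i\,\frac{\Gamma,\Cd\Delta,A}
{\Diamond_i\Gamma,\Cd\Delta,\Box_iA,\Sigma}\qquad
\C\,\frac{\Gamma,\Box^kA\quad(k\ge1)}{\Gamma,\C A}\qquad
\Cd\,\frac{\Gamma,\Cd A,\Diamond A}{\Gamma,\Cd A}\ .
\]
Its cut infers $\Gamma,\Delta$ from $\Gamma,A$ and $\Delta,\bar A$.

\textbf{The nested system.} In $\DC$ the edges of a sequent are labelled
by agents. The axiom and the rules $\wedge,\vee$ are those of
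Section~\ref{s:cube}. The rules $\Box_i$ and $\Diamond_i$ are $\Box$ and
$\ax k$ for $i$-children. The rule $\C$ replaces $x:\C A$ by $x:\Box^kA$,
with one premise for each $k\ge1$. The rule $\Cd$ keeps $x:\Cd A$ and adds
$x:\Diamond^kA$ for some $k\ge1$. We define support and extension as
before, where $x:\Box_iA$ is supported by its parts if $A$ is supported at
an $i$-child of $x$, and $x:\C A$ if some $x:\Box^kA$ with $k\ge1$ is
supported.

In both systems proofs are well-founded trees. All rules preserve
validity, so both systems are sound, also with cut.

\subsection{Cut-Elimination for the Nested System}

\begin{theorem}[Syntactic cut-elimination]
Every proof in $\DC+\cut$ can be transformed into a proof of the same
sequent in $\DC$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:transfer} holds for maps which preserve labelled edges. In
its proof $\C$ is treated like $\wedge$, and for $\Diamond_i$ and $\Cd$ we
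apply the same rule to $\Delta$.

In Lemma~\ref{l:red}, order formulas first by the nesting depth of
$\C,\Cd$ and then by length. All marked occurrences now stand at $x$. The
one new case is $A=\Cd B$, for which we prove the same Claim. If the last
rule adds $x:\Diamond^kB$ for a marked occurrence, then the inner
hypothesis gives $\vdash\Delta,x:\Diamond^kB$. The sequent
$\Delta,x:\Box^k\bar B$ extends $\Gamma,x:\C\bar B$, so it is provable by
transfer. As $\Diamond^kB$ precedes $\Cd B$, the outer hypothesis gives
$\vdash\Delta$. The theorem follows by induction on the given proof.
\end{proof}

\subsection{The Optimal Bound on the Depth of Proofs}

In either system, we write $\vdash_n\Gamma$ if $\Gamma$ has a cut-free
proof with at most $n$ instances of the rule $\C$ on each branch.

\begin{lemma}[From counting to depth]\label{l:depth}
Such a proof has depth less than $\omega\cdot(n+1)$.
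\end{lemma}

\begin{proof}
We use induction on $n$. A subproof ending in a lowermost instance of $\C$
has depth at most $\omega\cdot n$. The rest of the proof is well-founded
and finitely branching, hence finite.
\end{proof}

\begin{lemma}[Finitely many instances suffice]\label{l:finite}
If a shallow sequent $\Gamma$ is valid, then $\GC\vdash_n\Gamma$ for some
$n$.
\end{lemma}

\begin{proof}
Let $F$ be the set of subformulas of $\Gamma$. The sets
$\{\Sigma\subseteq F\mid{}\vdash_n\Sigma\}$ increase with $n$. So we can
fix $n\le 2^{|F|}$ such that
\[
\vdash_{n+1}\Sigma\quad\text{implies}\quad\vdash_n\Sigma
\qquad\text{for all }\Sigma\subseteq F. \tag{$**$}
\]
Call a sequent $\Sigma$ \emph{open} if $\nvdash_n\Sigma$. A finitary rule
with an open conclusion has an open premise. Also, deleting formulas keeps
a sequent open, since an extra formula can be carried up a proof until an
axiom or a $\Box_i$-rule absorbs it.

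We build a model. A \emph{state} is an open subset of $F$ which contains
no conjunction and no disjunction. It \emph{covers} its members and,
inductively, $A\vee B$ if it covers both parts and $A\wedge B$ if it
covers one. For $\Sigma\subseteq F$ let
\[
\Sigma_i=\{B\mid\Diamond_iB\in\Sigma\}\cup\{B,\Cd B\mid\Cd B\in\Sigma\}.
\]
The $i$-successors of a state $\Sigma$ are the states which cover all of
$\Sigma_i$. The atom $p$ is true at $\Sigma$ if and only if
$\bar p\in\Sigma$. For $\Lambda\subseteq F$, $B\in F$, any sequent $\Pi$
and any formula $E$ we have the following.
\begin{enumerate}
\item[(1)] \emph{If $\Lambda,\Pi$ is open, then $\Sigma,\Pi$ is open for
some state $\Sigma$ which covers $\Lambda$.} Decompose $\Lambda$ by
$\wedge$ and $\vee$, choosing open premises and deleting repetitions.
\item[(2)] \emph{If $\Lambda,\Box_iE$ is open, then so is $\Lambda_i,E$.}
Apply $\Cd$ to each $\Cd$-formula of $\Lambda$, split the new disjunctions
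and apply $\Box_i$. It follows by $\wedge$ that if $\Lambda,\Box E$ is
open, then so is $\Lambda_i,E$ for some $i$.
\item[(3)] \emph{If $\Lambda,\Box^kB$ is open, then a path of length $k$
leads from a state covering $\Lambda$ to a state covering $B$.} For $k=0$
apply (1) to $\Lambda\cup\{B\}$. For $k>0$, (1) and (2) give a state
$\Sigma$ covering $\Lambda$ such that some $\Sigma_i,\Box^{k-1}B$ is open,
and we use induction.
\end{enumerate}

We show by induction on $A$ that $A$ is false at each state $\Sigma$ which
covers it. This is clear for $\wedge$ and $\vee$, and it holds for atoms
because $\Sigma$ is not an axiom. If $\Diamond_iB\in\Sigma$, then every
$i$-successor covers $B$. If $\Cd B\in\Sigma$, then every successor covers
$B$ and contains $\Cd B$, so every reachable state covers $B$. If
$\Box_iB\in\Sigma$, then $\Sigma_i,B$ is open by (2), so some
$i$-successor covers $B$ by (3).

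Finally, let $\Sigma=\Lambda,\C B$. By $(**)$ we have
$\nvdash_{n+1}\Sigma$. Hence some premise $\Lambda,\Box^kB$ of the rule
$\C$ is open. By (2), some $\Lambda_i,\Box^{k-1}B$ is open, and
$\Lambda_i=\Sigma_i$. By (3), a path of length $k\ge1$ leads from $\Sigma$
to a state which covers $B$. So $\C B$ is false at $\Sigma$.

If $\Gamma$ were open, then by (1) some state would cover it, and it would
not be valid.
\end{proof}

\begin{lemma}[From shallow to nested]\label{l:sim}
Let $\GC\vdash_n\Sigma$, and let $x$ be a node of a nested sequent
$\Delta$. Suppose that each formula of $\Sigma$ is supported at $x$, or is
a $\Cd$-formula occurring at an ancestor of $x$. Then $\DC\vdash_n\Delta$.
\end{lemma}

\begin{proof}
We use induction on the proof of $\Sigma$. The axiom and the rules
$\wedge,\vee,\C$ are treated as in the transfer lemma, which uses at most
one instance of the same rule. Suppose the last rule introduces $\Box_iA$.
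After at most one application of $\Box_i$, the formula $A$ is supported at
an $i$-child $y$ of $x$. Add $y:B$ for each $\Diamond_iB\in\Sigma$, and
use the induction hypothesis at $y$. Suppose the last rule is $\Cd$. Its
principal formula $\Cd A$ occurs at a node from which a path of $j\ge0$
edges descends to $x$. Add $\Diamond^{j+1}A$ at that node, apply $\vee$
and the $\Diamond_i$-rules along the path to obtain $x:\Diamond A$, and
use the induction hypothesis.
\end{proof}

\begin{theorem}[Cut-elimination and optimal bound]\label{t:bound}
In each of $\GC$ and $\DC$, every valid sequent, and so every sequent
provable with cut, has a cut-free proof of depth less than $\omega^2$. No
smaller ordinal has this property.
\end{theorem}

\begin{proof}
For $\GC$ use Lemmas~\ref{l:finite} and~\ref{l:depth}. Given a valid
nested sequent, add a fresh atom $q$ to each node, so that no node is
empty. The corresponding formula of the result is valid, and it is
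supported at the root. So Lemmas~\ref{l:finite}, \ref{l:sim}
and~\ref{l:depth} give a proof in $\DC$ of depth less than $\omega^2$. As
$\bar q$ does not occur in this proof, we can erase $q$ throughout.

For optimality, let $A_0=p\vee\bar p$ and $A_{m+1}=\C A_m$. In a cut-free
proof of $A_m$ each sequent other than an axiom contains just one formula,
so each rule is determined. Let $\delta_m$ be the depth of this proof,
which in $\DC$ is unaffected by empty nodes. It takes at least $k$ steps
to get from $\Box^kA_m$ to $A_m$. Hence $\delta_{m+1}\ge\delta_m+k$ for
all $k$, and so $\delta_m\ge\omega\cdot m$.
\end{proof}

\subsection{Discussion}

\textbf{Relation to the earlier bounds.} For a proof of depth $\alpha$
with cut ranks below $\omega\cdot n$, the theorems of \cite{Bru10} give
cut-free proofs of depth at most $\varphi_1^n(\alpha)$ in $\DC$ and
$\omega\cdot(\varphi_1^n(\omega\cdot\alpha)+1)$ in $\GC$, where $\varphi$
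is the Veblen function. For $n=0$ there is no cut to remove. For $n>0$
these ordinals, like $\varphi_2 0$, are at least $\varepsilon_0>\omega^2$.
So Theorem~\ref{t:bound} implies all these statements. It also gives a
negative answer to the question in \cite[Section~3.6]{Bru10} whether
$\varphi_2 0$ is best possible. The methods differ in kind: our
cut-elimination for $\DC$ is syntactic, but the bound and the result for
$\GC$ come from a finite model and not from rewriting the given proof.

\textbf{Relation to completeness proofs.} Building models from unprovable
sequents is standard for this logic \cite{AJ05,DS12}. The new step is to
use $\vdash_n$ in place of provability, with $n$ chosen by $(**)$. A
stabilising chain also bounds the height of proofs in Piazza's decision
procedure for $\ax{IK4}$ \cite{Pia26}. J\"ager, Kretz and Studer
\cite{JKS07} use finiteness in another way, namely to limit the number of
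premises of the rule $\C$, which changes the system.

\textbf{Future work.} Gordeev's analysis of propositional dynamic logic
\cite{Gor19} uses induction up to $\varphi_\omega 0$. It would be
interesting to know whether counting instances of the infinitary rule
gives a similar improvement there.

\begin{thebibliography}{99}

\bibitem{AJ05} L.~Alberucci and G.~J\"ager. About cut elimination for
logics of common knowledge. \emph{Annals of Pure and Applied Logic},
133:73--99, 2005.

\bibitem{Bru10} K.~Br\"unnler. \emph{Nested Sequents}.
Habilitationsschrift, Universit\"at Bern, 2010. arXiv:1004.1845.

\bibitem{BS09} K.~Br\"unnler and L.~Stra{\ss}burger. Modular sequent
systems for modal logic. In \emph{TABLEAUX 2009}. Springer, 2009.

\bibitem{BSt09} K.~Br\"unnler and T.~Studer. Syntactic cut-elimination for
common knowledge. \emph{Annals of Pure and Applied Logic}, 160:82--95,
2009.

\bibitem{DS12} C.~Doczkal and G.~Smolka. Constructive completeness for
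modal logic with transitive closure. In \emph{CPP 2012}, LNCS 7679, pages
224--239. Springer, 2012.

\bibitem{Gor19} L.~Gordeev. Predicative proof theory of PDL and basic
applications. arXiv:1904.05131, 2019.

\bibitem{GPT11} R.~Gor\'e, L.~Postniece and A.~Tiu. On the correspondence
between display postulates and deep inference in nested sequent calculi
for tense logics. arXiv:1103.5286, 2011.

\bibitem{JKS07} G.~J\"ager, M.~Kretz and T.~Studer. Cut-free common
knowledge. \emph{Journal of Applied Logic}, 5:681--689, 2007.

\bibitem{KS10} M.~Kaminski and G.~Smolka. Terminating tableaux for hybrid
logic with eventualities. In \emph{IJCAR 2010}. Springer, 2010.

\bibitem{Lyon25} T.~S. Lyon. Nested sequents for intuitionistic
multi-modal logics: modularity, cut-elimination, and undecidability.
arXiv:2511.22174, 2025.

\bibitem{LO26} T.~S. Lyon and E.~Orlandelli. Nested sequents for
Horn-characterizable quantified modal logics with equality via
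reachability rules. arXiv:2604.18403, 2026.

\bibitem{MS14} S.~Marin and L.~Stra{\ss}burger. Label-free modular systems
for classical and intuitionistic modal logics. In \emph{Advances in Modal
Logic 10}, pages 387--406. College Publications, 2014.

\bibitem{Neg05} S.~Negri. Proof analysis in modal logic. \emph{Journal of
Philosophical Logic}, 34:507--544, 2005.

\bibitem{Pia26} M.~Piazza. A Kruskal decision procedure for intuitionistic
modal logic IK4. arXiv:2608.10283, 2026.

\bibitem{Tait68} W.~W. Tait. Normal derivability in classical logic. In
\emph{The Syntax and Semantics of Infinitary Languages}, LNM 72, pages
204--236. Springer, 1968.

\end{thebibliography}
\end{document}
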